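\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diz}{\operatorname{div}}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sU}{\mathscr{U}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Green kernel asymptotics for non-translation invariant\\[3pt]
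lattice spin systems: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of Matte's asymptotic formula for the Green
kernel of the Hessian of a non-translation invariant lattice spin system.
The Finsler distance itself serves as a weight in a maximum principle, and a
parametrix is built from the flow of a single real vector field. Neither
almost analytic extensions nor a pseudodifferential calculus are needed.
\end{abstract}

\section{Introduction}

This article concerns the decay of correlations in weakly coupled lattice
systems of real-valued spins at low temperature. For translation invariant
systems the leading asymptotics of the two-point function were derived with
the help of Witten Laplacians in \cite{Sj,BJS}. Bach and M{\o}ller \cite{BM}
showed that, also without translation invariance, the decay is governed by
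the inverse of the Hessian $E''(0)$ of the energy at its minimum. Matte
\cite{Ma} then computed the asymptotics of the matrix elements of
$E''(0)^{-1}$ for interactions that vary slowly on the scale of the lattice.
His formula has the Ornstein-Zernike form, with an exponent and a prefactor
given by a Finsler metric.

The proof in \cite{Ma} rests on two long constructions. The first produces a
globally smooth subsolution of the eikonal equation, by perturbing the Finsler
metric, controlling the cut locus of the perturbation, and mollifying. The
second solves a complex Hamilton-Jacobi equation and its transport equations
to infinite order, using almost analytic extensions and the estimates of Melin
and Sj\"ostrand \cite{MS} for complex Hamiltonian flows. The resulting Fourier
integral operator is completed by an elliptic pseudodifferential parametrix.
The same method is applied to the Dirac operator in \cite{MW}. We know of no
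other proof of the formula.

We shall see that both constructions can be avoided. First, the distance
$\rho$ from a point satisfies a one-sided Taylor estimate, even on the cut
locus. This is enough to turn $e^{\rho/h}$ into a barrier for $E''(0)$, so no
smoothing is required. Secondly, we do not solve the complex Hamilton-Jacobi
equation. We transport a plane wave along a real flow and multiply it by an
explicit damping factor. The error of this phase is $\bigO(t|\xi|^3)$, while
the damping is at least $e^{-ct|\xi|^2/h}$. The error can therefore be moved
into the amplitude, and each iteration of one real transport equation gains a
factor $h^{1/2}$. This works for all lattice momenta $\xi$ at once, so there is
no separate elliptic region.

From \cite{Ma} we retain the overall plan: conjugate with the distance from a
point on the prolonged geodesic, integrate an approximate heat kernel over
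time, apply the method of stationary phase, and express the resulting
determinant through the exponential map. No result of that paper is used. The
one-sided estimate is the familiar semiconcavity of distance functions
\cite{CS}, and the use of upper barriers on the cut locus goes back to Calabi
\cite{Ca}. Agmon estimates for difference operators in terms of Finsler
distances are proved by other means in \cite{KR,Ka}. Parametrices made of a
real phase and a damping factor were constructed by Stolk \cite{St} for
dissipative hyperbolic equations. Our iteration is also akin to the parametrix
method for local limit theorems \cite{KM}.

Section~\ref{sec-main} contains the hypotheses and the theorem. The weighted
maximum principle is proved in Section~\ref{sec-weight}. The phase and the
amplitude are constructed in Sections~\ref{sec-phase} and~\ref{sec-transport}.
They give an integral formula for the Green kernel in Section~\ref{sec-inv},
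which is evaluated in Section~\ref{sec-asymp}. The textbook facts on Finsler
geodesics and stationary phase that we rely on are stated in
Appendix~\ref{app}.

\section{Hypotheses and main result}\label{sec-main}

Let $d\geq2$, $R\geq1$, and $\ZZ^d_h:=h\ZZ^d$ for $h\in(0,1]$. The letter
$\ell$ always ranges over the vectors in $\ZZ^d$ with $0<|\ell|\leq R$, and
$\SP{\cdot}{\cdot}$ is the standard bilinear form on $\CC^d$. We study the
operator
\begin{equation}\label{def-L}
(Lf)(z):=\mu(z)f(z)+\sum_\ell V\big(z+\tfrac{h\ell}{2},\ell\big)
\big(f(z)-f(z+h\ell)\big),\qquad z\in\ZZ^d_h .
\end{equation}

\begin{hypothesis}\label{hyp}
The functions $\mu$ and $V(\cdot,\ell)$ belong to $C_b^\infty(\RR^d,\RR)$, and
$V(z,\ell)=V(z,-\ell)\geq0$. There is some $m>0$ such that $\mu\geq m$ and
$V(\cdot,\ell)\geq m$ for $|\ell|=1$.
\end{hypothesis}

\begin{remark}\label{rem-spin}
For the spin system of \cite{Ma}, with on-site potential $D$, pair interaction
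$W$ and coupling constant $J$, we have $E''(0)=L$ with
\[
\mu(z)=\partial_\theta^2D(z,0),\qquad V(z,\ell)=J\,\partial_\theta^2W(z,\ell,0).
\]
The assumptions made there include the smoothness and symmetry required above.
They also give $V\geq0$, $V(\cdot,\ell)\geq J$ for $|\ell|=1$, and
$2\inf\mu>\sup\mu$, which forces $\inf\mu>0$. So Hypothesis~\ref{hyp} holds
for every $J>0$.
\end{remark}

If $U_h$ is the diagonal part of $L$, then $L=U_h(1-\Pi)$, where $\Pi$ has
non-negative entries and row sums at most $1-m/\sup U_h$. By the Neumann
series, $L$ is invertible on $\ell^\infty(\ZZ^d_h)$ and
\begin{equation}\label{pos}
(L^{-1})_{zz'}\geq0,\qquad z,z'\in\ZZ^d_h .
\end{equation}
On $\ell^2(\ZZ^d_h)$ the operator $L$ is symmetric and $L\geq m$. The two
inverses agree on $\ell^2\subset\ell^\infty$, so the matrix $L^{-1}$ is
symmetric.

The Hamilton function and the Finsler structure associated with $L$ are
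\[
H(z,p):=\sum_\ell V(z,\ell)\big(e^{\SP{\ell}{p}}-1\big)-\mu(z),\qquad
F(z,v):=\max\{\SP{p}{v}:\,p\in\RR^d,\ H(z,p)\leq0\}.
\]
We put $G:=(\frac12F^2)''_{vv}$, and write $d_F$ and $\exp_y$ for the distance
and the exponential map of $F$.

\begin{hypothesis}\label{hyp-geo}
The points $x,y\in\RR^d$ are distinct. Only one minimizing geodesic, up to
parametrization, leads from $y$ to $x$, and $x$ is not conjugate to $y$
along it.
\end{hypothesis}

For given $y$ this holds for all $x\neq y$ near $y$; see (F2) in the appendix.
By (F1) we can parametrize the geodesic as the projection
$\gamma:[0,\tau]\to\RR^d$ of a Hamiltonian trajectory in $\{H=0\}$, with
$\gamma(0)=y$ and $\gamma(\tau)=x$. Let $v_y,v_x$ be its velocities and
$p_y,p_x$ its momenta at the end points. We abbreviate
\[
r:=d_F(x,y),\quad \nu:=\frac{v_y}{F(y,v_y)},\quad
G_x:=G(x,v_x),\quad G_y:=G(y,v_y),\quad A:=\exp_y'(r\nu),
\]
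and define
\begin{equation}\label{def-Delta}
\Delta(x,y):=|\det A|^{1/2}\,\big(\det G_x/\det G_y\big)^{1/4}.
\end{equation}

\begin{theorem}\label{thm}
Assume Hypotheses~\ref{hyp} and~\ref{hyp-geo}, and let $h$ tend to zero
through values for which $x,y\in\ZZ^d_h$. Then
\[
(L^{-1})_{xy}=
\frac{\sqrt[4]{\det(G_xG_y)}}{\Delta(x,y)\sqrt{\SP{p_x}{v_x}\SP{p_y}{v_y}}}\,
\frac{e^{-d_F(x,y)/h}}{\big(2\pi\,d_F(x,y)/h\big)^{\frac{d-1}{2}}}
+\bigO\big(h^{\frac{d+1}{2}}\big)\,e^{-d_F(x,y)/h}.
\]
Moreover, $\Delta(x,y)=1+\bigO(d_F(x,y))$ as $x\to y$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop-asymp} and~\ref{prop-det}.
\end{proof}

\begin{remark}
With Remark~\ref{rem-spin} and $h=2^{-n}$ we recover the main theorem of
\cite{Ma}, where $J$ is assumed to be small and the estimate for $\Delta$ reads
$1+\bigO(d_F^{1/2})$. In \cite{Ma} the factor $\Delta$ is expressed by the
Jacobi fields $J_i(r)=rAb_i$, where $b_1,\dots,b_{d-1},b_d=\nu$ is a
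$G_y$-orthonormal basis. The two expressions agree. Indeed, $Ab_d$ is a
$G_x$-unit vector which, by (F3), is $G_x$-orthogonal to the other $Ab_i$.
Hence
\[
\Delta^4=\det\big(\SP{Ab_i}{G_xAb_j}\big)_{i,j\leq d}
=r^{-2(d-1)}\det\big(\SP{J_i(r)}{G_xJ_j(r)}\big)_{i,j\leq d-1}.
\]
\end{remark}

From now on $x$ and $y$ are fixed, $h$ is small, and $c,C,C_1,C_2$ are
positive constants independent of $h$.

\section{A weight function and a maximum principle}\label{sec-weight}

By (F2) there is some $\delta>0$ such that $\gamma$ is still minimizing when
extended to $[-3\delta,\tau]$. We set
\[
o:=\gamma(-2\delta),\qquad \rho:=d_F(o,\cdot),\qquad T:=\tau+\delta .
\]
Then $\rho(x)-\rho(y)=r$. We fix two levels $\rho_0,\rho_1$ with
\[
0<\rho(\gamma(-\delta))<\rho_0<\rho(y)<\rho(x)<\rho_1 .
\]

\begin{lemma}\label{le-semi}
Let $z\neq o$, and let $p$ be the final momentum of a minimizing geodesic from
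$o$ to $z$. Then $H(z,p)=0$ and
\[
\rho(z+k)\leq\rho(z)+\SP{p}{k}+\bigO(|k|^2),\qquad k\to0,
\]
uniformly for $z$ in compact subsets of $\RR^d\setminus\{o\}$.
\end{lemma}

\begin{proof}
The first claim is part of (F1). Parametrize the geodesic as
$q:[0,1]\to\RR^d$ with constant speed $\rho(z)$. Then $(q,\dot q)$ stays in a
fixed compact set on which $F$ is smooth. The curve $q(s)+sk$ joins $o$ to
$z+k$, and its length is
\[
\rho(z)+\int_0^1\big(\SP{\nabla_zF(q,\dot q)}{sk}
+\SP{\nabla_vF(q,\dot q)}{k}\big)\,ds+\bigO(|k|^2).
\]
By the Euler-Lagrange equation the integrand is
$\frac{d}{ds}\SP{\nabla_vF(q,\dot q)}{sk}$, so the integral equals $\SP{p}{k}$.
\end{proof}

\begin{proposition}\label{prop-max}
Let $w:=e^{\rho/h}+e^{\rho_0/h}$. If $f:\ZZ^d_h\to\CC$ vanishes on
$\{\rho>\rho_1\}$ and $|f|\leq w$, then $|L^{-1}f|\leq Cw/h$.
\end{proposition}

\begin{proof}
Let $\kappa>0$ be a constant to be chosen, let $h\leq1/\kappa$, and set
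\[
\theta:=1-\kappa h,\qquad g:=\exp\big(\theta\min\{\rho,\rho_1\}/h\big).
\]
Where $\rho\geq\rho_1$, the function $g$ is maximal, so $Lg\geq mg$. If
$\rho_0\leq\rho(z)\leq\rho_1$, then Lemma~\ref{le-semi} gives
$g(z+h\ell)/g(z)\leq e^{\theta\SP{\ell}{p}+Ch}$ with $H(z,p)=0$. Since
$H(z,\cdot)$ is convex and $H(z,0)\leq-m$, it follows that
\[
(Lg)(z)/g(z)\geq-H(z,\theta p)-C_1h\geq\kappa mh-C_1h,
\]
with $C_1$ independent of $\kappa$. We choose $\kappa:=(C_1+1)/m$. Where
$\rho\leq\rho_0$, we have $|Lg|\leq Cg\leq Ce^{\rho_0/h}$ because $\rho$ is
Lipschitz. Thus $Lg\geq hg-C_2e^{\rho_0/h}$ everywhere.

Since $L1=\mu\geq m$, the bounded function
$\tilde g:=g+m^{-1}(C_2+1)e^{\rho_0/h}$ satisfies
$L\tilde g\geq h(g+e^{\rho_0/h})$. On $\{\rho\leq\rho_1\}$ we have
$g\geq e^{-\kappa\rho_1}e^{\rho/h}$. Therefore $|f|\leq Ch^{-1}L\tilde g$, and
\eqref{pos} yields $|L^{-1}f|\leq C\tilde g/h\leq Cw/h$.
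\end{proof}

For $-\delta\leq t\leq\tau$, the segment of $\gamma$ from $o$ to $\gamma(t)$
stays minimizing when prolonged beyond $o$. So $\rho$ is smooth near
$\gamma([-\delta,\tau])$ by (F2). We pick an open neighbourhood
$\sU\subset\{\rho<\rho_1\}$ of this curve and some
$\vp\in C_0^\infty(\RR^d,\RR)$ with $\vp=\rho$ on $\sU$. For $z\in\sU$,
Lemma~\ref{le-semi} forces $\nabla\vp(z)=p$. Hence
\begin{equation}\label{eik}
H(z,\nabla\vp(z))=0,\qquad z\in\sU,
\end{equation}
and $\gamma|_{[-\delta,\tau]}$ is an integral curve of the vector field
\[
Y(z):=\nabla_pH(z,\nabla\vp(z)).
\]
This field has compact support, since $\nabla_pH(z,0)=0$. We denote its flow
by $Q_t$.

\section{A damped phase for the Hamilton-Jacobi equation}\label{sec-phase}

In this section and the next, $(t,z,\xi)$ ranges over
$\Sigma:=[0,T]\times\RR^d\times[-\pi,\pi]^d$, and $\nabla$ and $\diz$ act on
$z$. We write $f\prec t^\alpha|\xi|^k$ if $f$ is smooth on $\Sigma$ and
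$|\partial_z^\beta f|\leq C_\beta\,t^\alpha|\xi|^k$ for every multi-index
$\beta$.

For $q\in\CC^d$ we have
$H(z,\nabla\vp+q)=H(z,\nabla\vp)+\SP{Y}{q}+H_2(z,q)$, where
\[
H_2(z,q):=\sum_\ell V(z,\ell)\,e^{\SP{\ell}{\nabla\vp(z)}}
\big(e^{\SP{\ell}{q}}-1-\SP{\ell}{q}\big).
\]
The phase is defined by
\begin{gather*}
\eta(t,z,\xi):={}^tQ_t'(z)\,\xi,\qquad
\lambda(t,z,\xi):=H_2\big(z,i\eta(t,z,\xi)\big),\qquad
\Lambda(t,z,\xi):=\int_0^t\lambda(s,Q_{t-s}(z),\xi)\,ds,\\
\psi(t,z,\xi):=i\SP{\xi}{Q_t(z)-x}+\Lambda(t,z,\xi).
\end{gather*}
We also put $\phi:=\vp+\psi$ and
\[
\cR_0:=\partial_t\psi-\SP{Y}{\nabla\psi}-H_2(z,\nabla\psi).
\]
By \eqref{eik}, $\cR_0=\partial_t\phi-H(z,\nabla\phi)$ for $z\in\sU$, so
$\cR_0$ is the error in the Hamilton-Jacobi equation.

\begin{lemma}\label{le-phase}
We have $\Re\psi\leq-c\,t|\xi|^2$ on $\Sigma$. Moreover,
$\Lambda\prec t|\xi|^2$, $\nabla\psi\prec|\xi|$, and $\cR_0\prec t|\xi|^3$.
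\end{lemma}

\begin{proof}
Since $V\geq0$, and $V\geq m$ for $|\ell|=1$, we have
$\Re\lambda\leq-c\sum_{j=1}^d(1-\cos\eta_j)\leq0$. There is some $t_0\in(0,T]$
such that $|\eta-\xi|_\infty\leq\frac12|\xi|_\infty$ for $t\leq t_0$ and all
$z$. For these $t$ we get
$\frac12|\xi|_\infty\leq|\eta|_\infty\leq\frac32\pi$, and hence
$\Re\lambda\leq-c|\xi|^2$. Integration gives
$\Re\psi\leq-c\min\{t,t_0\}|\xi|^2\leq-c\,(t_0/T)\,t|\xi|^2$.

Clearly $\eta\prec|\xi|$. Since $H_2(z,q)$ and $\nabla_qH_2(z,q)$ vanish at
$q=0$, we obtain $\lambda\prec|\xi|^2$, $\Lambda\prec t|\xi|^2$, and
$\nabla\psi=i\eta+\nabla\Lambda\prec|\xi|$. The operator
$\partial_t-\SP{Y}{\nabla}$ annihilates $Q_t(z)$, and therefore maps $\psi$ to
$\lambda$. Thus
\[
\cR_0=H_2(z,i\eta)-H_2(z,i\eta+\nabla\Lambda)
=-\int_0^1\SP{\nabla_qH_2(z,i\eta+s\nabla\Lambda)}{\nabla\Lambda}\,ds
\prec|\xi|\cdot t|\xi|^2.\qedhere
\]
\end{proof}

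\section{The transport equations}\label{sec-transport}

As $t$ runs through $[0,T]$, the point $Q_{-t}(x)=\gamma(\tau-t)$ stays in
$\sU$ and ends at $\gamma(-\delta)$. We can therefore choose
$\chi\in C_0^\infty(\RR^d)$ with $\chi(x)=1$ and support so small that
\begin{equation}\label{chi}
y\notin\supp\chi,\qquad
K:=\bigcup_{0\leq t\leq T}Q_{-t}(\supp\chi)\subset\sU,\qquad
\rho<\rho_0\ \text{ on }\ Q_{-T}(\supp\chi).
\end{equation}

For $j\in\NN_0$, let $\sA_j$ be the space of finite sums of terms
$h^nf(t,z,\xi)$, $n\in\ZZ$, with the following properties: $f$ does not depend
on $h$, it vanishes unless $Q_t(z)\in\supp\chi$, and
\begin{equation}\label{class}
f\prec t^{k/2}|\xi|^k\quad\text{for some }k\in\NN_0\text{ with }2n+k\geq j .
\end{equation}
Negative powers of $h$ are allowed, because the damping compensates for them.
Indeed, $e^{-cs^2/h}s^k\leq Ch^{k/2}$ for $s\geq0$. Taking $s=t^{1/2}|\xi|$
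and using Lemma~\ref{le-phase}, we find
\begin{equation}\label{size}
\big|e^{\psi(t,z,\xi)/h}\big|\;\|u(t,\cdot,\xi)\|_{C^l(\RR^d)}
\leq C_{u,l}\,h^{j/2},\qquad u\in\sA_j,\ l\in\NN_0 .
\end{equation}

\begin{proposition}\label{prop-wkb}
For each $N\geq2$ there is an amplitude $u=u_0+\dots+u_N$ with $u_j\in\sA_j$,
\[
u_0=\det(Q_t')^{1/2}\,\chi\circ Q_t,\qquad u|_{t=0}=\chi,
\]
such that $(h\partial_t+L)(e^{\phi/h}u)$ vanishes for $z\notin\sU$ and is
bounded in modulus by $Ch^{N/2}e^{\rho(z)/h}$.
\end{proposition}

\begin{proof}
For any smooth function $u$ of $z$, \eqref{def-L} gives
\[
e^{-\phi/h}L(e^{\phi/h}u)=\mu u+\sum_\ell V\big(z+\tfrac{h\ell}2,\ell\big)
\Big(u(z)-e^{\int_0^1\SP{\ell}{\nabla\phi(z+sh\ell)}ds}\,u(z+h\ell)\Big).
\]
By Taylor's formula in $h$, the right side equals
$\sum_{l=0}^Nh^lL_lu+\bigO(h^{N+1}\|u\|_{C^{N+1}})$. Here the $L_l$ are
$h$-independent differential operators in $z$ with coefficients $\prec1$.
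Using $\sum_\ell\SP{\ell}{\nabla V(z,\ell)}=0$, we compute
\[
L_0=-H(z,\nabla\phi),\qquad
L_1=-\SP{\tilde Y}{\nabla}-\tfrac12\diz\tilde Y,\qquad
\tilde Y:=\nabla_pH(z,\nabla\phi).
\]
Elements of $\sA_0$ vanish for $z\notin K$, and $K\subset\sU$. For $u\in\sA_0$
we thus obtain
\begin{equation}\label{expand}
(h\partial_t+L)(e^{\phi/h}u)
=e^{\phi/h}\Big(h(\cD+\cR)u+\bigO\big(h^{N+1}\|u\|_{C^{N+1}}\big)\Big),
\end{equation}
where
\[
\cD:=\partial_t-\SP{Y}{\nabla}-\tfrac12\diz Y,\qquad
\cR:=h^{-1}\cR_0+\cR_1+\sum_{l=2}^Nh^{l-1}L_l .
\]
The coefficients of
$\cR_1:=\SP{Y-\tilde Y}{\nabla}+\frac12\diz(Y-\tilde Y)$ are $\prec|\xi|$,
because $\nabla\psi\prec|\xi|$.

Liouville's formula shows that $\cD u_0=0$, and that the problem $\cD g=f$,
$g|_{t=0}=0$, is solved by
\[
(\cI f)(t,z,\xi):=\int_0^t\det\big(Q_{t-s}'(z)\big)^{1/2}
f(s,Q_{t-s}(z),\xi)\,ds .
\]
The operator $\cI$ preserves the support condition in the definition of
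$\sA_j$, and $f\prec t^\alpha|\xi|^k$ implies
$\cI f\prec t^{\alpha+1}|\xi|^k$. So, if $f\prec t^{k/2}|\xi|^k$, then
\[
\cI\cR_0f\prec t^{k/2+2}|\xi|^{k+3},\qquad
\cI\cR_1f\prec t^{k/2+1}|\xi|^{k+1},\qquad
\cI L_lf\prec t^{k/2+1}|\xi|^k .
\]
Consequently, $\cI\cR$ turns a term with exponents $(n,k)$ in \eqref{class}
into terms with exponents $(n-1,k+3)$, $(n,k+1)$, and $(n+l-1,k)$, $l\geq2$.
In each case $2n+k$ increases by at least one. This proves
$\cI\cR\,\sA_j\subset\sA_{j+1}$.

Now set $u_{j+1}:=-\cI\cR u_j$. Then $u_j\in\sA_j$, $u|_{t=0}=\chi$, and the
sum $(\cD+\cR)u$ telescopes to $\cR u_N$. Since $h\cR u_N\in\sA_N$, it follows
from \eqref{size} that \eqref{expand} is $\bigO(h^{N/2})e^{\vp/h}$. Finally,
the left side of \eqref{expand} vanishes unless $z$ lies within distance $hR$
of $K$. For small $h$ such $z$ belong to $\sU$, where $\vp=\rho$.
\end{proof}

\section{An approximation of the Green kernel}\label{sec-inv}

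We take $N:=d+5$ in Proposition~\ref{prop-wkb} and define
\[
I(z):=\frac{1}{(2\pi)^dh}\int_0^T\!\!\int_{[-\pi,\pi]^d}
e^{\psi(t,z,\xi)/h}\,u(t,z,\xi)\,d\xi\,dt .
\]

\begin{proposition}\label{prop-inv}
We have $e^{r/h}(L^{-1})_{xy}=I(y)+\bigO(h^{\frac{d+1}{2}})$.
\end{proposition}

\begin{proof}
Integrating Proposition~\ref{prop-wkb} over $t$ and $\xi$ gives
\[
L(e^{\vp/h}I)=\int_{[-\pi,\pi]^d}
\Big(e^{\phi/h}u\big|_{t=0}-e^{\phi/h}u\big|_{t=T}\Big)\frac{d\xi}{(2\pi)^d}
+\bigO(h^{N/2-1})\,e^{\rho/h},
\]
and all terms vanish outside $\sU$. At $t=0$ we have $\psi=i\SP{\xi}{z-x}$ and
$u=\chi$. So, for $z\in\ZZ^d_h$, the first term contributes exactly
$e^{\rho(x)/h}\delta_{zx}$. The term with $t=T$ is supported in the compact set
$Q_{-T}(\supp\chi)$, on which $\vp=\rho<\rho_0$. By \eqref{size} it is
$\bigO(h^N)e^{\rho_0/h}$. Hence
\[
f:=L(e^{\vp/h}I)-e^{\rho(x)/h}\delta_{\cdot\,x}
\]
vanishes on $\{\rho>\rho_1\}$ and satisfies $|f|\leq Ch^{N/2-1}w$. We apply
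$L^{-1}$ and evaluate at $y$, where $w(y)\leq2e^{\rho(y)/h}$.
Proposition~\ref{prop-max} gives
\[
\big|e^{\rho(y)/h}I(y)-e^{\rho(x)/h}(L^{-1})_{yx}\big|
\leq Ch^{N/2-2}e^{\rho(y)/h}.
\]
This is the claim, since $N/2-2=(d+1)/2$, $\rho(x)-\rho(y)=r$, and $L^{-1}$ is
symmetric.
\end{proof}

\section{Evaluation of the leading term}\label{sec-asymp}

Let $Z(t,p)$ be the position at time $t$ of the Hamiltonian trajectory that
starts at $(y,p)$, and put $X:=Z_p'(\tau,p_y)$.

\begin{proposition}\label{prop-asymp}
The matrix $X$ is invertible, the number
$\cJ:=\det X\,\SP{v_y}{X^{-1}v_x}$ is positive, and
\[
e^{r/h}(L^{-1})_{xy}=\Big(\frac{h}{2\pi}\Big)^{\frac{d-1}{2}}
\big(\cJ^{-1/2}+\bigO(h)\big).
\]
\end{proposition}

\begin{proof}
We first compute $X$. For $0\leq t\leq\tau$ let $M_t:=Q_t'(y)$ and
$B_t:=H_{pp}''(\gamma(t),\nabla\vp(\gamma(t)))$. Then
$\dot M_t=Y'(\gamma(t))M_t$, $\det M_t>0$, and $v_x=M_\tau v_y$. By
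\eqref{eik}, the symplectic substitution $p=\nabla\vp(z)+q$ transforms $H$ into
$\SP{Y(z)}{q}+H_2(z,q)$ over $\sU$. The linearized Hamiltonian equations along
$(z,q)=(\gamma,0)$ are therefore
\[
\dot z=Y'(\gamma)\,z+B_t\,q,\qquad \dot q=-{}^tY'(\gamma)\,q .
\]
Solving them with $z(0)=0$, we find
\[
X=M_\tau S,\qquad S:=\int_0^\tau M_t^{-1}B_t\,{}^tM_t^{-1}\,dt .
\]
The matrix $S$ is positive definite. So $X$ is invertible and
$\cJ=\det M_\tau\det S\,\SP{v_y}{S^{-1}v_y}>0$.

Next we apply the stationary phase theorem (S) to $I(y)$, with phase
$\Psi(t,\xi):=\psi(t,y,\xi)$ on $(0,T)\times(-\pi,\pi)^d$. By \eqref{chi},
every term of $u(t,y,\xi)$ vanishes for $t$ near $0$ and near $T$. Since
$\Re\Psi\leq-ct|\xi|^2$, inserting a cut-off near $\xi=0$ changes $I(y)$ only
by an exponentially small amount. If $t>0$ and $\Re\Psi=0$, then $\xi=0$.
There we have $\Psi=0$, $\partial_t\Psi=0$, and
$\nabla_\xi\Psi=i(Q_t(y)-x)$. The last expression vanishes only if
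$y=Q_{-t}(x)=\gamma(\tau-t)$, that is, $t=\tau$. So $(\tau,0)$ is the only
critical point with $\Re\Psi=0$.

As $Q_s'(\gamma(\tau-s))=M_\tau M_{\tau-s}^{-1}$, the definition of $\Lambda$
gives $\Lambda(\tau,y,\xi)=-\frac12\SP{\xi}{\Gamma\xi}+\bigO(|\xi|^3)$ with
$\Gamma:=M_\tau S\,{}^tM_\tau$. Hence
\[
\det\big(-\Psi''(\tau,0)\big)
=\det\begin{pmatrix}0&-i\,{}^tv_x\\-i\,v_x&\Gamma\end{pmatrix}
=\det\Gamma\,\SP{v_x}{\Gamma^{-1}v_x}=\cJ\det M_\tau>0 .
\]
Since $u_0(\tau,y,0)=(\det M_\tau)^{1/2}$, the contribution of $u_0$ to $I(y)$
is $(h/2\pi)^{\frac{d-1}{2}}(\pm\cJ^{-1/2}+\bigO(h))$.

Every other term of $u$ has the form $h^nf$ with $f=\bigO(|\xi|^k)$ and
$2n+k\geq1$. All derivatives of $f$ of order less than $k$ vanish at
$(\tau,0)$. By (S), such a term contributes
$\bigO(h^{\frac{d-1}{2}+n+\lceil k/2\rceil})$ to $I(y)$. The number
$n+\lceil k/2\rceil$ is an integer and at least $\frac12$, hence at least $1$.
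Proposition~\ref{prop-inv} now gives the asserted formula up to the sign, which
is $+$ by \eqref{pos}.
\end{proof}

\begin{proposition}\label{prop-det}
We have
\[
\cJ=r^{d-1}\,\SP{p_x}{v_x}\SP{p_y}{v_y}\,\frac{\Delta(x,y)^2}{\sqrt{\det(G_xG_y)}},
\]
and $\Delta(x,y)=1+\bigO(r)$ as $x\to y$.
\end{proposition}

\begin{proof}
By (F1), $\exp_y(v)=Z\big(t(v),\nabla_vF(y,v)\big)$ for $v$ near $r\nu$, where
$t(v)$ is the time at which the trajectory reaches the length $F(y,v)$. This
time is smooth in $v$ by the implicit function theorem. We differentiate at
$v=r\nu$ and use $rF_{vv}''(y,r\nu)=G_y-p_y\otimes p_y$ from \eqref{euler}.
This gives
\[
Ab\in r^{-1}XG_y\,b+\RR v_x\qquad\text{whenever }\SP{p_y}{b}=0 .
\]
Moreover, $A\nu=v_x/\SP{p_x}{v_x}$, because $s\mapsto\exp_y(s\nu)$ has unit
speed.

Let $b_1,\dots,b_{d-1}$ be a basis of $\{b:\SP{p_y}{b}=0\}$ and put
$b':=G_y^{-1}X^{-1}v_x$. Then
\[
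\det(Ab_1,\dots,Ab_{d-1},A\nu)
=\frac{r^{1-d}\det(XG_y)}{\SP{p_x}{v_x}}\,\det(b_1,\dots,b_{d-1},b').
\]
By \eqref{euler}, $\SP{p_y}{\nu}=1$ and $G_y\nu=p_y$. So the $\nu$-component
of $b'$ in the basis $b_1,\dots,b_{d-1},\nu$ is
$\SP{p_y}{b'}=\SP{v_y}{X^{-1}v_x}/\SP{p_y}{v_y}$. We conclude that
\[
\det A=\frac{r^{1-d}\,\cJ\,\det G_y}{\SP{p_x}{v_x}\SP{p_y}{v_y}}>0,
\]
and the first claim follows from \eqref{def-Delta}.

The geodesic $q(s,v):=\exp_y(sv)$ is smooth in $s\geq0$ and $v\neq0$. Hence
$q(s,v)=y+sv+s^2k(s,v)$ with a smooth function $k$. Uniformly in $\nu$ with
$F(y,\nu)=1$, it follows that $A=r^{-1}q_v'(r,\nu)=1+\bigO(r)$ and
$(x,\partial_sq(r,\nu))=(y,\nu)+\bigO(r)$. Since $G$ is homogeneous of degree
zero in $v$, we get $G_x=G_y+\bigO(r)$, and thus $\Delta=1+\bigO(r)$.
\end{proof}

\appendix
\section{Standard facts about geodesics and stationary phase}\label{app}

Under Hypothesis~\ref{hyp}, $H$ is even in $p$ and $H_{pp}''$ is positive
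definite. The sets $\{p:H(z,p)\leq0\}$ lie between two balls about the origin
that do not depend on $z$. So $F$ is a reversible Finsler structure with
$c|v|\leq F(z,v)\leq C|v|$, and in particular complete. For $v\neq0$, the
momentum $p=\nabla_vF(z,v)$ is the point of $\{H(z,\cdot)=0\}$ at which
$\nabla_pH$ is a positive multiple of $v$. By homogeneity,
\begin{equation}\label{euler}
\SP{p}{v}=F(z,v),\qquad G=F\,F_{vv}''+p\otimes p,\qquad G(z,v)\,v=F(z,v)\,p .
\end{equation}
We use the following facts from \cite[Chapters 5--8]{BCS} and
\cite[Chapter 8]{GH}.

\begin{itemize}
\item[(F1)] Any two points are joined by a minimizing geodesic. Up to
parametrization, the geodesics $q$ are the projections of the Hamiltonian
trajectories in $\{H=0\}$, and the momentum of the trajectory is
$\nabla_vF(q,\dot q)$.

\item[(F2)] For a geodesic segment from $z_0$ to $z_1\neq z_0$ the following
are equivalent: (a) it is the only minimizing geodesic between its end points,
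and they are not conjugate along it; (b) some prolongation beyond $z_1$ is
minimizing; (c) some prolongation beyond $z_0$ is minimizing. (The equivalence
with (c) uses reversibility.) In this case $d_F(z_0,\cdot)$ is smooth near
$z_1$. For $z_1$ close to $z_0$, the minimizing geodesic has these properties.

\item[(F3)] (Gauss lemma.) In the notation of Section~\ref{sec-main}, $A$ maps
vectors that are $G_y$-orthogonal to $v_y$ to vectors that are
$G_x$-orthogonal to $v_x$.
\end{itemize}

\noindent The next statement combines Theorems 7.7.1 and 7.7.5 of \cite{Ho}.

\begin{itemize}
\item[(S)] Let $\Psi$ be smooth on an open set $\Omega\subset\RR^n$, with
$\Re\Psi\leq0$. Suppose that $\theta_0$ is the only point where both $\Re\Psi$
and $\Psi'$ vanish, that $\Psi(\theta_0)=0$, and that
$\det\Psi''(\theta_0)\neq0$. Then, for $f\in C_0^\infty(\Omega)$ and a suitable
choice of the square root,
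\[
\int e^{\Psi/h}f\,d\theta\sim
\frac{(2\pi h)^{n/2}}{\sqrt{\det(-\Psi''(\theta_0))}}
\sum_{j=0}^\infty h^j(\mathcal{S}_jf)(\theta_0),\qquad h\to0,
\]
where $\mathcal{S}_0=1$ and $\mathcal{S}_j$ is a differential operator of order
at most $2j$.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{BJS} V. Bach, T. Jecko, and J. Sj\"ostrand, Correlation asymptotics of
classical lattice spin systems with nonconvex Hamilton function at low
temperature, Ann. Henri Poincar\'e \textbf{1} (2000), 59--100.

\bibitem{BM} V. Bach and J. S. M{\o}ller, Correlation at low temperature: II.
Asymptotics, J. Stat. Phys. \textbf{116} (2004), 591--628.

\bibitem{BCS} D. Bao, S.-S. Chern, and Z. Shen, \emph{An Introduction to
Riemann-Finsler Geometry}, Springer, 2000.

\bibitem{Ca} E. Calabi, An extension of E. Hopf's maximum principle with an
application to Riemannian geometry, Duke Math. J. \textbf{25} (1958), 45--56.

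\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions,
Hamilton-Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{GH} M. Giaquinta and S. Hildebrandt, \emph{Calculus of Variations II},
Springer, 1996.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{Ka} K. Kameoka, Semiclassical analysis and the Agmon-Finsler metric
for discrete Schr\"odinger operators, arXiv:2108.11078.

\bibitem{KR} M. Klein and E. Rosenberger, Agmon-type estimates for a class of
difference operators, Ann. Henri Poincar\'e \textbf{9} (2008), 1177--1215.

\bibitem{KM} V. Konakov and E. Mammen, Local limit theorems for transition
densities of Markov chains converging to diffusions, Probab. Theory Related
Fields \textbf{117} (2000), 551--587.

\bibitem{Ma} O. Matte, Correlation asymptotics for non-translation invariant
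lattice spin systems, Math. Nachr. \textbf{281} (2008), 721--759;
arXiv:math-ph/0609062.

\bibitem{MW} O. Matte and C. Warmt, Semi-classical Green kernel asymptotics for
the Dirac operator, arXiv:1010.1433.

\bibitem{MS} A. Melin and J. Sj\"ostrand, Fourier integral operators with
complex phase functions and parametrix for an interior boundary value problem,
Comm. Partial Differential Equations \textbf{1} (1976), 313--400.

\bibitem{Sj} J. Sj\"ostrand, Correlation asymptotics and Witten Laplacians,
St. Petersburg Math. J. \textbf{8} (1997), 123--147.

\bibitem{St} C. C. Stolk, Parametrix for a hyperbolic initial value problem
with dissipation in some region, arXiv:math/0312119.

\end{thebibliography}

\end{document}
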